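\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problems}[theorem]{Problems}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\M{\mathbf M}
\newcommand\one{\mathbf 1}
\newcommand\e{\mathrm e}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\om{\omega}
\newcommand\ms{\mathscr}

\begin{document}

\title[The Shape of Intermittent Peaks]{The Shape of Intermittent Peaks in the PAM\\ with Singular Space-Time Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be a Gaussian noise with covariance $|s-r|^{-\om_0}\gamma(x-y)$, where $\gamma$ is a Riesz or fractional kernel on $\R^d$ with scaling exponent $\om$, and $2\om_0+\om<2$. We determine the geometry of moment intermittency in the Stratonovich parabolic Anderson model (PAM) with noise $\xi$.

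\noindent\textbf{(1)} The space-time Hartree problem that governs the moments has exactly one maximizer, up to translation. The proof combines an FKG inequality with scale invariance.

\noindent\textbf{(2)} For every real $p>0$, the $p$-th moment is carried by isolated peaks with a deterministic shape, given by this maximizer. We identify the noise under a peak, the profile and height of the peak throughout its history, and the law of its position.

\noindent\textbf{(3)} As consequences, we obtain the limits of all spatial correlation functions, and the moment asymptotics for all $p>0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the parabolic Anderson model (PAM)
\begin{equation}\label{pam}
\partial_tu(t,x)=\big(\kappa\Delta+\xi(t,x)\big)u(t,x),\qquad u(0,x)=1,\qquad t\ge0,\ x\in\R^d,
\end{equation}
with $\kappa>0$ and a Gaussian noise $\xi$. We write $\mathbf P$ for the law of $\xi$ and $\langle\cdot\rangle$ for its expectation. The PAM is the standard example of intermittency: at large times, each moment $\langle u(t,x)^p\rangle$ should be produced by rare and isolated peaks of the solution.

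For singular noises, the usual evidence for this picture is indirect. One computes the exponential growth rate of the moments, which is the value of a variational problem. A heuristic argument then predicts that the maximizer of this problem is the shape of the peaks; see \cite[Section 0.4.3]{GK} and \cite[Section 3.3]{GGL}. We prove this prediction for every real $p>0$, for noises that are singular in space and either constant or fractional in time.

\subsection{Stratonovich PAM with Space-Time Singular Noise}

\begin{assumption}\label{noise}
The noise $\xi$ is a centered Gaussian distribution with covariance
\[\langle\xi(s,x)\xi(r,y)\rangle=K\big((s,x),(r,y)\big):=|s-r|^{-\om_0}\gamma(x-y),\]
where $\gamma$ is one of the following:
\begin{enumerate}
\item (\textbf{Riesz}) $\gamma(x)=|x|^{-\om}$ with $0<\om<d$.
\item (\textbf{Fractional}) $\gamma(x)=\prod_{i=1}^d|x_i|^{-\om_i}$ with $\om_i\in(0,1)$; here $\om:=\sum_{i=1}^d\om_i$.
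\end{enumerate}
We require $\om_0\ge0$ and $2\om_0+\om<2$. The case $\om_0=0$ is the time-independent noise.
\end{assumption}

Under this assumption, which is in force throughout, the Stratonovich solution of \eqref{pam} exists without renormalization. It is continuous, and
\[u(t,x)=\E_x\Big[\exp\Big(\int_0^t\xi(t-s,W_s)\dd s\Big)\Big],\]
where $W$ is an independent Brownian motion with generator $\kappa\Delta$ started at $x$ \cite{HNS,HHNT}.

\subsection{Moments and Peaks - Known Results}

\subsubsection{Moments}
Let $\ms A$ be the set of measurable $f:[0,1]\times\R^d\to[0,\infty)$ such that $\|f(s,\cdot)\|_2=1$ for every $s$ and $\nabla_xf\in L^2$. Define
\begin{equation}\label{M}
\M:=\sup_{f\in\ms A}\left(\frac12\iint_{([0,1]\times\R^d)^2}\frac{\gamma(x-y)}{|s-r|^{\om_0}}f(s,x)^2f(r,y)^2-\kappa\int_{[0,1]\times\R^d}|\nabla_xf|^2\right)\in(0,\infty).
\end{equation}
Chen, Hu, Song and Xing \cite{CHSX} and Chen, Hu, Song and Song \cite[Theorem 1.1]{CHSS} proved that
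\begin{equation}\label{known}
\lim_{t\to\infty}t^{-\frac{4-\om-2\om_0}{2-\om}}\log\langle u(t,x)^p\rangle=p^{\frac{4-\om}{2-\om}}\,\M
\end{equation}
for $p\in\{1\}\cup[2,\infty)$. For $\om_0=0$, Gaudreau Lamarre, Ghosal and Liao \cite{GGL} extended \eqref{known} to all $p>0$, using eigenfunction expansions. We use \eqref{known} only for $p=1$.

\subsubsection{Maximizers}
When $\om_0=0$, the maximizers of \eqref{M} are Hartree ground states. Lieb \cite{Lieb} proved their uniqueness for the Coulomb kernel in $\R^3$. The general case is described as a hard problem in \cite[Remarks 2.10 and 2.13]{GGL}. The recent papers \cite{FLZ,XZZ} prove uniqueness theorems for the Choquard equation, which is the Euler--Lagrange equation for $\om_0=0$ and a Riesz kernel; we claim no novelty for uniqueness in that case. For $\om_0>0$, the Euler--Lagrange equation is a continuum of coupled nonlocal equations, each with its own unknown multiplier. We know of no earlier uniqueness result for it.

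\subsubsection{Peaks}
For i.i.d.\ potentials on the lattice, G\"artner and den Hollander \cite{GdH} found the limiting two-point function in the double-exponential case, under a uniqueness hypothesis. Gr\"uninger and K\"onig \cite{GrK} identified the potential shape that produces the moments for almost bounded potentials, and \cite{GKM} treats the almost-sure problem. For $p=1$, $\om_0=0$ and the Coulomb kernel, the annealed law of the Brownian path was determined in \cite{MV,BKM} using Lieb's theorem. For space-time white noise on $\R$, a limit shape in the deep upper tail at weak noise is obtained in \cite{GLT}.

\subsection{Motivating Problems and Outline of Results}

\begin{problems}[{see \cite[Problems 1.11 and 1.13]{GGL}}]\label{problems}
\leavevmode
\begin{itemize}
\item Does \eqref{M} single out one shape?
\item Is that shape really the shape of the peaks that produce $\langle u(t,x)^p\rangle$?
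\item Does \eqref{known} hold for all $p>0$ when the noise depends on time?
\end{itemize}
\end{problems}

All three answers are affirmative. \textbf{Theorem \ref{unique}} gives uniqueness. \textbf{Theorem \ref{shape}}, our main result, is a limit theorem for the noise and the solution near a peak. To our knowledge it is new even for $\om_0=0$. \textbf{Theorem \ref{moments}} gives the moments and their correlations.

\subsection{Discussion}

\subsubsection{Sources of the method}
Expanding a self-attractive path measure as a mixture of Gaussian measures is an idea of Mukherjee and Varadhan \cite{MV2}. The FKG property of this mixture was used for the polaron by Bazaes, Mukherjee, Sellke and Varadhan \cite{BMSV}. That a ferromagnet has a unique state wherever its free energy is differentiable goes back to Lebowitz and Martin-L\"of; see \cite{Leb}. We combine these ideas with the observation that scaling makes the free energy differentiable. To treat non-integer moments we use F\"ollmer's drift \cite{Fol,Lehec}, in the spirit of Eldan \cite{Eldan}. The position of the peak is found from the mass-stationarity of Palm measures \cite{LT}.

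\subsubsection{Limitations}
We do not treat noise that is white in space, the Skorokhod solution, the fractional Laplacian, or the range $2\om_0+\om\ge2$.

\subsection{Organization}
Section \ref{s2} states the results. Section \ref{s3} contains notations, basic estimates and a heuristic. Sections \ref{s4} and \ref{s5} contain the analysis of the PAM. Section \ref{s6}, which is independent of them, treats the variational problem.

\section{Main Results}\label{s2}

\subsection{Our Approach: The Noise Seen from a Peak}

Write $Q_r:=(-r,r)^d$ and fix $p>0$.

\begin{definition}\label{scales}
Let $\mathbf P_{t,p}$ be the probability measure with density $u(t,0)^p/\langle u(t,0)^p\rangle$ with respect to $\mathbf P$. Define
\[\alpha:=(p\,t^{1-\om_0})^{-1/(2-\om)},\qquad T:=t/\alpha^2,\qquad\beta:=pT=p^{\frac{4-\om}{2-\om}}\,t^{\frac{4-\om-2\om_0}{2-\om}}.\]
For $s\in[0,1]$ and $\tau\in[0,T]$, the rescaled noise and solution are
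\[\Xi(s,x):=\alpha^2\xi(st,\alpha x),\qquad U(\tau,x):=u(\alpha^2\tau,\alpha x).\]
The center of the peak is the barycenter
\[Z_t:=\frac{\int_{Q_{T^4}}x\,U(T,x)^p\dd x}{\int_{Q_{T^4}}U(T,x)^p\dd x}.\]
\end{definition}

The measure $\mathbf P_{t,p}$ has a meaning for a single realization of the noise. Choose a point of $Q_R$ with density proportional to $u(t,\cdot)^p$. By the ergodic theorem, the law of the noise seen from this point converges almost surely to $\mathbf P_{t,p}$ as $R\to\infty$.

\subsection{Main Results Part 1 - The Optimal Shape}

\begin{theorem}\label{unique}
There is a function $f_\star\in\ms A$, even in $x$, such that the maximizers of \eqref{M} are exactly the functions $f_\star(s,x-z)$, $z\in\R^d$, up to null sets. It is continuous and positive, and $f_\star(s,x)=f_\star(1-s,x)\le C\e^{-c|x|}$. The potential
\[V_\star(s,x):=\int_0^1\!\!\int_{\R^d}\frac{\gamma(x-y)}{|s-r|^{\om_0}}f_\star(r,y)^2\dd y\dd r\]
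is continuous and vanishes at infinity, uniformly in $s$. For every $s$, the function $f_\star(s,\cdot)$ is the principal eigenfunction of $\kappa\Delta+V_\star(s,\cdot)$. The eigenvalue $\lambda_\star(s)$ is positive and continuous in $s$.
\end{theorem}

\subsection{Main Results Part 2 - The Geometry of Peaks}

\begin{theorem}\label{shape}
Let $p>0$. Under $\mathbf P_{t,p}$, the following hold as $t\to\infty$.
\begin{enumerate}
\item {\bf(Position)} $Z_t$ converges in distribution to the law with density proportional to $f_\star(1,z)^p$.
\item {\bf(Noise)} For every $\phi\in C_c^\infty((0,1)\times\R^d)$, one has $\int\Xi(s,Z_t+x)\phi(s,x)\to\int V_\star\phi$ in probability.
\item {\bf(Profile)} For every $s\in(0,1]$ and $k\ge0$,
\[\sup_{|x|\le T^4}(1+|x|)^k\left|\frac{U(sT,Z_t+x)}{U(sT,Z_t)}-\frac{f_\star(s,x)}{f_\star(s,0)}\right|\to0\qquad\text{in probability.}\]
\item {\bf(Height)} For every $s\in(0,1]$, one has $T^{-1}\log U(sT,Z_t)\to\int_0^s\lambda_\star(r)\dd r$ in probability.
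\end{enumerate}
\end{theorem}

\subsubsection{Interpretation of Theorem \ref{shape}}
Almost all of the $p$-th moment comes from peaks of width $\alpha$, each of which dominates a region much larger than itself. In the units of Definition \ref{scales}, their shape is deterministic and does not depend on $p$. A peak does not move, even when the noise depends on time. At time $st$ it already stands at its final position, with profile $f_\star(s,\cdot)$.

For $\om_0=0$ the potential $V_\star$, and hence $f_\star$, does not depend on $s$; this proves the picture proposed in \cite[Section 3.3]{GGL} for the subcritical Riesz and fractional noises. For $\om_0>0$ the profile does change with $s$. Otherwise, different multiples of one nonconstant potential would share a principal eigenfunction.

\subsection{Main Results Part 3 - Moments and Correlations}

\begin{theorem}\label{moments}
\leavevmode
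\begin{enumerate}
\item The limit \eqref{known} holds for every $p>0$; that is, $\beta^{-1}\log\langle u(t,0)^p\rangle\to\M$.
\item Let $x_1,\dots,x_m\in\R^d$, let $p_1,\dots,p_m>0$, and put $p=\sum_ip_i$. Then
\[\lim_{t\to\infty}\frac{\big\langle\prod_iu(t,\alpha x_i)^{p_i}\big\rangle}{\langle u(t,0)^p\rangle}=\frac{\int\prod_if_\star(1,x_i-z)^{p_i}\dd z}{\int f_\star(1,z)^p\dd z}.\]
\end{enumerate}
\end{theorem}

\subsection{Proof Index}
Theorem \ref{moments} (1) is proved in Section \ref{s4}. Theorems \ref{shape} and \ref{moments} (2) are proved in Section \ref{s5}. Theorem \ref{unique} and its companion, Proposition \ref{stable}, are proved in Section \ref{s6}.

\section{Notations and Heuristics}\label{s3}

The constants $c,C>0$ may change from line to line, and they never depend on $t$. We write $(\cdot,\cdot)$ for the $L^2(\R^d)$ inner product, and we set
\[P_r:=\e^{r\kappa\Delta},\qquad\ms S(f):=\kappa\|\nabla f\|_2^2,\qquad\lambda(V):=\sup_{\|f\|_2=1}\big((V,f^2)-\ms S(f)\big).\]

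\subsection{Energy Notations}

Let $\ms P$ be the set of measures on $[0,1]\times\R^d$ whose first marginal is Lebesgue measure, with the weak topology. Let $\ms P_\le$ be the set of those whose first marginal is at most Lebesgue measure. Put
\[[\mu,\mu']:=\iint K\dd\mu\dd\mu',\qquad\|\mu\|_K^2:=[\mu,\mu],\qquad V^\mu(s,x):=\int K\big((s,x),\cdot\big)\dd\mu.\]
The kernel $K$ is positive semidefinite, so the measures of finite energy generate a Hilbert space $\mathcal H$. The rescaled noise has covariance $K/\beta$. Thus $\sqrt\beta\,\Xi$ is an isonormal process on $\mathcal H$, and the $V^\mu$ are Cameron--Martin shifts. With $L_T(\mathrm ds,\mathrm dx):=\delta_{W_{T(1-s)}}(\mathrm dx)\dd s\in\ms P$, Brownian scaling gives
\[U(T,x)=\E_x\big[\e^{T\Xi(L_T)}\big].\]

For $\rho=f^2\dd s\dd x\in\ms P_\le$ with $f\ge0$, define
\[\ms I(\rho):=\int_0^1\ms S(f(s))\dd s,\qquad\ms F(\rho):=\tfrac12\|\rho\|_K^2-\ms I(\rho).\]
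We set $\ms I=\infty$ on all other measures, and we use $\ms F$ only where $\ms I<\infty$. The Fisher information $\ms I$ is convex and lower semicontinuous under vague convergence. Let $\nu:=2/(2-\om)$. By scaling, the case $p=1$ of \eqref{known} says that for every $\theta>0$,
\begin{equation}\label{free}
\lim_{T\to\infty}\frac1T\log\E_0\big[\e^{\theta T\|L_T\|_K^2/2}\big]=\sup_{\rho\in\ms P}\Big(\frac\theta2\|\rho\|_K^2-\ms I(\rho)\Big)=\theta^\nu\M,
\end{equation}
and that the expectation is finite for all $\theta,T$. Since $K\ge0$, Jensen's inequality then gives
\begin{equation}\label{crude}
\langle U(T,0)^p\rangle\ge1,\qquad\langle U(\tau,x)^q\rangle\le\e^{C_qT}\qquad(q\in\R,\ \tau\le T,\ T\ge1).
\end{equation}
In particular, $\mathbf P_{t,p}(E)\le\e^{CT}\mathbf P(E)^{1/2}$ for every event $E$.

Split $x$ into blocks $(x^1,\dots,x^n)$ of dimensions $d_1,\dots,d_n$, with $n=1$ in the Riesz case and $n=d$ in the fractional case. Then $\gamma(x)=\prod_i|x^i|^{-\om_i}$ in both cases, and
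\begin{equation}\label{mix}
\gamma=\int_{(0,\infty)^n}G_a\,m(\mathrm da),\qquad G_a(x):=\e^{-\sum_ia_i|x^i|^2},\qquad m(\mathrm da):=\prod_i\frac{a_i^{\om_i/2-1}}{\Gamma(\om_i/2)}\dd a_i.
\end{equation}
For $A>1$, let $\gamma_A$ be the integral in \eqref{mix} restricted to $[1/A,A]^n$. It is a Schwartz function, and both $\gamma_A$ and $\gamma-\gamma_A$ are nonnegative and positive semidefinite. We define $V_A^\mu$ and $\|\mu\|_{K,A}$ by replacing $\gamma$ with $\gamma_A$.

\subsection{Semigroup Estimates}

Fix $b\in(\om/2,1)$ and let
\[\|V\|_*:=\sup_{0<r\le2}r^b\,\big\|P_r|V|\big\|_\infty.\]
If $V$ also depends on time, we take the supremum over time as well.

\begin{lemma}\label{kato}
Let $\|V\|_*,\|V'\|_*\le R$. For $\ell\le2$, $q\ge1$ and $x\in\R^d$,
\[\big\|\e^{\int_0^\ell V(r,W_r)\dd r}\big\|_{L^q(\mathbb P_x)}\le C_{q,R},\qquad\big\|\e^{\int_0^\ell V(r,W_r)\dd r}-\e^{\int_0^\ell V'(r,W_r)\dd r}\big\|_{L^q(\mathbb P_x)}\le C_{q,R}\|V-V'\|_*.\]
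If $V,V'\ge0$ do not depend on time, then $0\le\lambda(V)\le C_R$ and $|\lambda(V)-\lambda(V')|\le C_R\|V-V'\|_*$. Moreover, for $\|f\|_2\le1$ and $\eps>0$,
\begin{equation}\label{form}
(V,f^2)\le C\|V\|_*\big(1+\ms S(f)\big),\qquad(V,f^2)\le\eps\ms S(f)+C_{\eps,R}.
\end{equation}
\end{lemma}

\begin{proof}
By the Markov property,
\[\frac1{k!}\E_x\Big(\int_0^2|V(r,W_r)|\dd r\Big)^k\le\frac{(C\|V\|_*)^k}{\Gamma(1+k(1-b))}.\]
Summing over $k$ and using H\"older's inequality gives the first two bounds. For any random variable $X$,
\begin{equation}\label{CS}
\big|\E_x[Xf(W_\ell)]\big|\le\|X\|_{L^2(\mathbb P_x)}\big(P_\ell f^2(x)\big)^{1/2}.
\end{equation}
Since $\|(P_\ell f^2)^{1/2}\|_2=\|f\|_2$ and $\e^{\lambda(V)}$ is the $L^2$ operator norm of $\e^{\kappa\Delta+V}$, the claims about $\lambda$ follow. Finally $(V,f^2)\le\eps\ms S(f)+\eps\lambda(V/\eps)$, which gives both parts of \eqref{form} (take $\eps=\|V\|_*$ for the first).
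\end{proof}

A mixture of centered Gaussians is largest at the origin. Hence
\[\|P_r(\gamma-\gamma_A)\|_\infty=P_r(\gamma-\gamma_A)(0)\le P_r\gamma(0)=Cr^{-\om/2}.\]
The left side decreases in $r$ and tends to $0$ as $A\to\infty$. Since $b>\om/2$, we conclude that $\|\gamma\|_*<\infty$ and $\|\gamma-\gamma_A\|_*\to0$.

\begin{lemma}\label{pot}
Let $\mu,\mu',\rho\in\ms P_\le$, where $\mu$ and $\mu'$ have finite energy and $\ms I(\rho)<\infty$.
\begin{enumerate}
\item $\|V^\mu\|_*\le C$ and $\|V^\mu(s)-V^\mu(s')\|_*\le C|s-s'|^{1-\om_0}$.
\item $\|V^\mu-V^{\mu'}\|_*\to0$ as $\|\mu-\mu'\|_K\to0$, uniformly in $\mu,\mu'$.
\item If $\mu\ne0$, then $\inf_s\lambda(V^\mu(s))>0$.
\item $\|\rho\|_K^2\le\eps\ms I(\rho)+C_\eps$ and $\|\rho\|_K^2-\|\rho\|_{K,A}^2\le C\|\gamma-\gamma_A\|_*(1+\ms I(\rho))$.
\item We have
\[\ms D(\mu):=\int_0^1\lambda(V^\mu(s))\dd s-\tfrac12\|\mu\|_K^2=\sup_{\rho'\in\ms P}\Big(\ms F(\rho')-\tfrac12\|\rho'-\mu\|_K^2\Big)\le\M.\]
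\end{enumerate}
\end{lemma}

\begin{proof}
Write $V^\mu(s)=\gamma*\pi_s$ with $\pi_s(\mathrm dy)=\int|s-r|^{-\om_0}\mu(\mathrm dr,\mathrm dy)$. The measures $\pi_s$ have bounded mass, and $\|\pi_s-\pi_{s'}\|_{\rm TV}\le C|s-s'|^{1-\om_0}$. This proves (1), as well as $\|V^\mu-V^\mu_A\|_*\le C\|\gamma-\gamma_A\|_*$.

For (2), let $J\ni s$ be an interval of length $\delta$ in $[0,1]$. Apply the Cauchy--Schwarz inequality for $\|\cdot\|_{K,A}\le\|\cdot\|_K$ to $\mu-\mu'$ and the uniform probability measure on $J\times\{x\}$. This gives
\[|V_A^\mu(s,x)-V_A^{\mu'}(s,x)|\le C_A\delta^{1-\om_0}+C_{A,\delta}\|\mu-\mu'\|_K.\]
Now choose $A$ large and then $\delta$ small.

For (3), note that $V^\mu(s,x)\ge c_\mu(1+|x|)^{-\om}$. Since $\om<2$, a sufficiently spread out trial function gives a positive value. Part (4) follows by applying \eqref{form} to $V^\rho(s)$ and $V^\rho(s)-V^\rho_A(s)$.

For (5), we have $\sup_{\rho'\in\ms P}([\mu,\rho']-\ms I(\rho'))=\int_0^1\lambda(V^\mu(s))\dd s$. Indeed, ``$\le$'' is immediate, and ``$\ge$'' follows from (1) and \eqref{form} by taking $\rho'$ piecewise constant in time. It remains to complete the square.
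\end{proof}

We also need the standard Donsker--Varadhan lower bound in the following form.

\begin{lemma}\label{DV}
If $\Phi:\ms P\to[0,\infty]$ is lower semicontinuous, $\rho\in\ms P$ and $\ms I(\rho)<\infty$, then
\[\liminf_{T\to\infty}T^{-1}\log\E_0\big[\e^{T\Phi(L_T)}\big]\ge\Phi(\rho)-\ms I(\rho).\]
\end{lemma}

\begin{proof}
Averaging $\rho$ over short time intervals does not increase $\ms I$. By approximation in $H^1$, we may therefore assume that $\rho=f_j(x)^2\dd s\dd x$ on each of finitely many intervals, where $f_j$ is smooth, positive, and Gaussian outside a compact set. Give $W$ the drift $2\kappa\nabla\log f_j$ during the corresponding time interval. By ergodicity, $L_T\to\rho$ in probability under the new law, and the relative entropy of this law is $T\ms I(\rho)+o(T)$. Conclude by the entropy inequality and Fatou's lemma.
\end{proof}

Let $\rho_\star^z:=f_\star(s,x-z)^2\dd s\dd x$. The following is proved together with Theorem \ref{unique}.

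\begin{proposition}\label{stable}
If $\rho_k\in\ms P$ and $\ms F(\rho_k)\to\M$, then $\inf_z\|\rho_k-\rho_\star^z\|_K\to0$.
\end{proposition}

\subsection{Heuristic Derivation}
Shifting $\Xi$ by $V^\mu$ costs $\e^{-\beta\|\mu\|_K^2/2}$. The solution $U$ sees this shift as a slowly varying potential, so that $U^p$ gains $\exp(\beta\int\lambda(V^\mu(s))\dd s)$. The best shifts therefore maximize $\ms D$, and they are the translates of $V_\star$.

Large deviations alone cannot turn this into a statement about the profile. The profile at time $T$ depends on the noise during the last few units of time. When $\om_0>0$, changing the noise there has a cost of order only $\beta T^{-\om_0}$, which is invisible at speed $\beta$. We use instead an exact decomposition of the tilted noise into a typical noise and a potential $V^\mu$ with $\mu\in\ms P$. Such a potential varies slowly by Lemma \ref{pot} (1).

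\section{Proof of Theorem \ref{shape} Part 1 - The Noise}\label{s4}

\subsection{Outline}
We construct the decomposition in Lemma \ref{coupling}. Lemma \ref{prop} shows that its typical part is negligible on every unit time interval. Together they give the moment asymptotics, which in turn force $V^\mu$ to be close to a translate of $V_\star$ (Proposition \ref{near}).

\subsection{Decomposition of the Tilted Noise}

Let $\bar L:=\E_0[L_T\e^{T\Xi(L_T)}]/U(T,0)\in\ms P$.

\begin{lemma}\label{coupling}
There is a probability space, with expectation $\mathbf E$, that carries noises $\Xi,\Xi'$ and a random measure $\mu\in\ms P$ of finite energy with the following properties. The noise $\Xi$ has the law of the rescaled noise under $\mathbf P_{t,p}$, the noise $\Xi'$ has its law under $\mathbf P$, and
\[\Xi=\Xi'+V^\mu,\qquad\mathbf E\mu=\mathbf E\bar L,\qquad\log\langle u(t,0)^p\rangle\le\mathbf E\Big[p\log U(T,0)-\frac\beta2\|\mu\|_K^2\Big].\]
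\end{lemma}

\begin{proof}
Let $(B_\theta)_{\theta\in[0,1]}$ be a cylindrical Brownian motion on $\mathcal H$ with filtration $(\mathcal F_\theta)$, and put $\Xi=\beta^{-1/2}B_1$. Let $D:=U(T,0)^p/\langle U(T,0)^p\rangle$, and let $\mathbf E$ be the expectation under the measure with density $D$.

By \eqref{free} and \eqref{crude}, the variables $\|L_T\|_K$, $\e^{T\Xi(L_T)}$ and $U(T,0)^{\pm1}$ have moments of all orders. So $D$ is Malliavin differentiable, and its derivative $\sqrt\beta D\bar L$ has moments of all orders. By the Clark--Ocone formula, the density martingale satisfies
\[\mathrm dD_\theta=\sqrt\beta\,D_\theta\,[\mu_\theta,\mathrm dB_\theta],\qquad\mu_\theta:=\mathbf E[\bar L\mid\mathcal F_\theta].\]
By Girsanov's theorem, $B'_\theta:=B_\theta-\sqrt\beta\int_0^\theta\mu_r\dd r$ is a cylindrical Brownian motion under the new measure, and $\mathbf E\log D=\frac\beta2\mathbf E\int_0^1\|\mu_\theta\|_K^2\dd\theta$.

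Take $\Xi':=\beta^{-1/2}B_1'$ and $\mu:=\int_0^1\mu_\theta\dd\theta$. This measure is an average of elements of $\ms P$, so it lies in $\ms P$. The last claim follows from $\|\mu\|_K^2\le\int_0^1\|\mu_\theta\|_K^2\dd\theta$.
\end{proof}

From now on we work on this space, and $W$ is independent of it. The measure $\mu$ depends on $\Xi'$, but the decomposition may still be used inside Feynman--Kac formulas. To see this, expand the occupation measure in an orthonormal basis of $\mathcal H$. The series for $\Xi$ and $\Xi'$ both converge for almost every starting point and path, because both laws are absolutely continuous with respect to the untilted one. Pointwise statements below hold for almost every $x$, which suffices since $U$ is continuous.

\subsection{Propagators over Unit Times}

Fix a partition $0=\tau_0<\dots<\tau_N=T$ with $\ell_j:=\tau_{j+1}-\tau_j\in[1,2]$, and put $s_j:=\tau_j/T$. By the Markov property, $U(\tau_{j+1})=A_jU(\tau_j)$, where
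\[A_jf(x):=\E_x\Big[\exp\Big(\int_0^{\ell_j}\Xi\big(\tfrac{\tau_{j+1}-r}T,W_r\big)\dd r\Big)f(W_{\ell_j})\Big].\]
Define the shrinking boxes $\Lambda_j:=Q_{T^5+(N-j)T}\subset Q_{2T^5}$, and let $v_j:=\one_{\Lambda_j}U(\tau_j)$.

\begin{lemma}\label{prop}
With probability tending to one, the following hold for all $j<N$. First, for every $\mu'\in\ms P$ of finite energy and every $f$,
\begin{equation}\label{AS}
\big|A_jf-\e^{\ell_j(\kappa\Delta+V^{\mu'}(s_j))}f\big|\le C\big(T^{-c}+\|V^\mu-V^{\mu'}\|_*\big)(P_{\ell_j}f^2)^{1/2}\quad\text{on }Q_{2T^5}.
\end{equation}
Second,
\begin{equation}\label{rec}
v_{j+1}=\one_{\Lambda_{j+1}}A_jv_j+e_j,\qquad0\le e_j\le\e^{-cT^2}\one_{\Lambda_{j+1}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ start at $0$ and set
\[X_j(x):=\int_0^{\ell_j}\Xi'\big(\tfrac{\tau_{j+1}-r}T,x+W_r\big)\dd r,\qquad Y_j(x):=\big\|\e^{X_j(x)}-1\big\|_{L^4(\mathbb P_0)}.\]
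Given $W$, the variable $X_j(x)$ is centered Gaussian with variance at most $\delta_T^2H$, where
\[\delta_T^2:=T^{\om_0}/\beta=p^{-1}T^{\om_0-1},\qquad H:=\iint_{[0,2]^2}|r-r'|^{-\om_0}\gamma(W_r-W_{r'})\dd r\dd r'.\]
By \eqref{free}, $H$ has all exponential moments.

Choose $\eta\in(0,1)$ so small that Assumption \ref{noise} survives when any one block exponent $\om_i$ is increased by $\eta$. Let $H_i$ be the corresponding version of $H$. The Fourier transform of $\gamma$ is $c\prod_i|\zeta^i|^{\om_i-d_i}$, and $1-\cos(\zeta\cdot z)\le2|z|^\eta\sum_i|\zeta^i|^\eta$. Hence, given $W$, the variance of $X_j(x)-X_j(y)$ is at most $C\delta_T^2|x-y|^\eta\sum_iH_i$. By H\"older's inequality, for every $k\ge4$,
\[\mathbf E\,Y_j(x)^k\le C_k\delta_T^k,\qquad\mathbf E|Y_j(x)-Y_j(y)|^k\le C_k\delta_T^k|x-y|^{k\eta/2}.\]
Kolmogorov's criterion bounds the $k$-th moment of the essential supremum of $Y_j$ on a unit cube by $C_k\delta_T^k$, for large $k$. A union bound over $O(T^{5d+1})$ cubes and indices now gives $Y_j\le\delta_T^{1/2}$ on $Q_{2T^5}$ for all $j$, with probability tending to one.

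On this event, \eqref{AS} follows from $\Xi=\Xi'+V^\mu$, Lemmas \ref{kato} and \ref{pot} (1), and \eqref{CS}. We also get $|A_jf|\le C(P_{\ell_j}f^2)^{1/2}$ on $Q_{2T^5}$. Therefore $e_j:=\one_{\Lambda_{j+1}}A_j(\one_{\Lambda_j^c}U(\tau_j))$ satisfies
\[\|e_j\|_\infty^2\le C\int_{\Lambda_j^c}\e^{-c\,\mathrm{dist}(y,\Lambda_{j+1})^2}U(\tau_j,y)^2\dd y.\]
The distance here is at least $T$. By \eqref{crude}, the $\mathbf P$-expectation of the right side is at most $\e^{CT-cT^2}$. Markov's inequality and the bound $\mathbf P_{t,p}\le\e^{CT}\mathbf P^{1/2}$ finish the proof.
\end{proof}

We will use \eqref{AS} together with the following facts, valid for $\ell\in[1,2]$:
\[\|(P_\ell f^2)^{1/2}\|_2=\|f\|_2,\qquad\|(P_\ell f^2)^{1/2}\|_\infty\le C\|f\|_2.\]

\subsection{Proof of Theorem \ref{moments} (1)}

For the lower bound, take $\rho\in\ms P$ with $\ms I(\rho)<\infty$. Shift the noise by $V^\rho$ and apply Jensen's inequality twice, first over the noise and then over the path:
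\[\log\langle u(t,0)^p\rangle\ge p\big\langle\log\E_0[\e^{T\Xi(L_T)+T[\rho,L_T]}]\big\rangle-\frac\beta2\|\rho\|_K^2\ge p\log\E_0\big[\e^{T[\rho,L_T]}\big]-\frac\beta2\|\rho\|_K^2.\]
By Lemma \ref{DV}, the right side is at least $\beta\ms F(\rho)-o(\beta)$.

For the upper bound, use Lemma \ref{prop} with $\mu'=\mu$. On the event of that lemma,
\[\|v_{j+1}\|_2\le\big(\e^{\ell_j\lambda(V^\mu(s_j))}+CT^{-c}\big)\|v_j\|_2+1,\qquad U(T,0)\le C\|v_{N-1}\|_2+1.\]
We have $\|v_0\|_2\le CT^{5d/2}$. The function $s\mapsto\lambda(V^\mu(s))$ is nonnegative, bounded and H\"older continuous, uniformly in $\mu$. Hence
\[\log U(T,0)\le T\int_0^1\lambda(V^\mu(s))\dd s+o(T),\]
with a deterministic error term. By \eqref{crude}, $\mathbf E\,U(T,0)\le\e^{CT}$, and so $\mathbf E(\log^+U(T,0))^2\le CT^2$. The complementary event therefore contributes at most $o(T)$ to $\mathbf E\log U(T,0)$. Lemma \ref{coupling} now yields
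\begin{equation}\label{sandwich}
\M-o(1)\le\beta^{-1}\log\langle u(t,0)^p\rangle\le\mathbf E\,\ms D(\mu)+o(1).
\end{equation}
Since $\ms D\le\M$, the proof is complete.\qed

\subsection{The Potential is Optimal}

\begin{proposition}\label{near}
There is a random point $Z\in\R^d$ such that $\|V^\mu-V_\star(\cdot,\cdot-Z)\|_*\to0$ in probability, and $Z\in Q_{2T^2}$ with probability tending to one.
\end{proposition}

\begin{proof}
By \eqref{sandwich}, $\ms D(\mu)\to\M$ in probability. Lemma \ref{pot} (5) and Proposition \ref{stable} then give $\inf_z\|\mu-\rho_\star^z\|_K\to0$ in probability. Let $Z$ be a measurable choice that attains this infimum up to $1/T$. The first claim follows from Lemma \ref{pot} (2).

The first claim implies that, with probability tending to one,
\[c\le\int_0^1P_1V^\mu(s,Z)\dd s\le C\int P_1\gamma(Z-y)\,\mu(\mathrm dr,\mathrm dy).\]
The function $P_1\gamma$ is bounded and vanishes at infinity. So it suffices to show that the expected $\mu$-mass of $[0,1]\times Q_{T^2}^c$ tends to zero. Let $U^{\rm ex}$ be the contribution to $U(T,0)$ of the paths that leave $Q_{T^2}$. These paths have probability at most $C\e^{-cT^3}$. Since $\mathbf E\mu=\mathbf E\bar L$, the expected mass is at most
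\[\big\langle U^{\rm ex}\,U(T,0)^{p-1}\big\rangle\le\e^{CT-cT^3},\]
by the Cauchy--Schwarz inequality, \eqref{free} and \eqref{crude}.
\end{proof}

\section{Proof of Theorem \ref{shape} Part 2 - The Solution}\label{s5}

\subsection{Outline}
We first show that $U$ has the optimal profile around $Z$, wherever $Z$ may be. We then use stationarity to find the law of $Z$.

\begin{proposition}\label{profile}
For each $s\in(0,1]$ there is a random variable $h>0$ such that, for every $k\ge0$, in probability,
\[\sup_{x\in Q_{T^5}}(1+|x-Z|)^k\Big|\frac{U(sT,x)}h-f_\star(s,x-Z)\Big|\to0,\qquad\frac{\log h}T\to\int_0^s\lambda_\star(r)\dd r.\]
\end{proposition}

\subsection{Proof of Proposition \ref{profile}}

Choose the partition so that it contains $sT$. Let
\[\psi_j:=f_\star(s_j,\cdot-Z),\qquad S_j:=\e^{\ell_j(\kappa\Delta+V_\star(s_j,\cdot-Z))},\qquad m_j:=\e^{\ell_j\lambda_\star(s_j)}.\]
Then $S_j\psi_j=m_j\psi_j$, and $1<\e^{\min\lambda_\star}\le m_j\le C$. The spectral gap is uniform in time (Section \ref{structure}). So there is $q<1$ such that $\|S_jw\|_2\le qm_j\|w\|_2$ whenever $w\perp\psi_j$.

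Fix a small $\eps>0$. The constants $c,C$ below do not depend on $\eps$. By Lemma \ref{prop} and Proposition \ref{near}, with probability tending to one we have $Z\in Q_{2T^2}$, \eqref{rec}, and
\begin{equation}\label{close}
|A_jf-S_jf|\le\eps(P_{\ell_j}f^2)^{1/2}\quad\text{on }Q_{2T^5}.
\end{equation}
We work on this event. For large $T$, the functions $\psi_j$, $\psi_{j+1}$ and their restrictions to $\Lambda_{j+1}$ are within $\eps$ of one another, in $L^2$ and in $L^\infty$.

\subsubsection{Step 1. An invariant cone}
Consider a sequence of nonnegative functions $g_j\in L^2$ with
\begin{equation}\label{pert}
\|g_{j+1}-\one_{\Lambda_{j+1}}S_jg_j\|_2\le2\eps\|g_j\|_2.
\end{equation}
Put $a_j:=(g_j,\psi_j)\ge0$ and $b_j:=\|g_j-a_j\psi_j\|_2$. Splitting $g_j$ along $\psi_j$ and its orthogonal complement, we get
\[|a_{j+1}-m_ja_j|\le C\eps(a_j+b_j),\qquad b_{j+1}\le qm_jb_j+C\eps(a_j+b_j).\]
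Say that $g_j$ is \emph{in the cone} if $b_j\le\sqrt\eps\,a_j$. For small $\eps$, the last display has two consequences.
\begin{itemize}
\item If $g_j$ is in the cone, then so is $g_{j+1}$, and $|a_{j+1}-m_ja_j|\le C\eps a_j$.
\item If $g_j$ is not in the cone, then $b_{j+1}\le\frac{1+q}2(m_j-C\eps)b_j$.
\end{itemize}

\subsubsection{Step 2. The solution enters the cone}
Define $\tilde v_0:=c\one_{\Lambda_0}\psi_0\le v_0$ and $\tilde v_{j+1}:=\one_{\Lambda_{j+1}}A_j\tilde v_j$. This sequence satisfies \eqref{pert} and starts in the cone. Since $A_j$ preserves positivity, $v_j\ge\tilde v_j$. From now on, $a_j$ and $b_j$ refer to $v_j$. We have just shown that
\begin{equation}\label{growth}
a_j\ge(\tilde v_j,\psi_j)\ge c\prod_{i<j}(m_i-C\eps)\ge c.
\end{equation}
In particular $\|e_j\|_2\le\eps\|v_j\|_2$, so $(v_j)$ also satisfies \eqref{pert}. If none of $v_0,\dots,v_j$ is in the cone, then
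\[\sqrt\eps\,a_j<b_j\le CT^{5d/2}\Big(\frac{1+q}2\Big)^j\prod_{i<j}(m_i-C\eps).\]
By \eqref{growth}, this forces $j\le C\log(T/\eps)$. Hence $v_j$ is in the cone for all $j\ge j_0:=\lceil\sqrt T\rceil$. As $c\le a_{j_0}\le\e^{C\sqrt T}$, we obtain
\begin{equation}\label{height}
\Big|\log a_j-T\int_0^{s_j}\lambda_\star(r)\dd r\Big|\le C\eps T+o(T)\qquad(j\ge j_0).
\end{equation}
One more application of \eqref{rec} and \eqref{close}, now from $L^2$ to $L^\infty$, gives
\begin{equation}\label{sup}
\|v_j/a_j-\psi_j\|_\infty\le C\sqrt\eps\qquad(j>j_0).
\end{equation}

\subsubsection{Step 3. Decay away from the peak}
Fix $\delta>0$ with $(1+\delta)^3\le\e^{\min\lambda_\star}$, and let $w(x):=(1+|x-Z|^2/R^2)^{-k-1}$. Since $\Delta(w^2)\le C_kR^{-2}w^2$ and $V_\star$ vanishes at infinity, we can fix $R$ so large that, for all $j$,
\[(P_{\ell_j}w^2)^{1/2}\le(1+\delta)w,\qquad|S_jf(x)|\le(1+\delta)\big(P_{\ell_j}f^2(x)\big)^{1/2}\quad\text{when }|x-Z|>R.\]
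Let $M_j:=\|v_j/(a_jw)\|_\infty$. For $|x-Z|\le R$ we use \eqref{sup}. For $|x-Z|>R$, \eqref{rec} and \eqref{close} give
\[v_{j+1}(x)\le(1+\delta+\eps)(1+\delta)M_ja_jw(x)+e_j(x).\]
Since $a_{j+1}\ge((1+\delta)^3-C\eps)a_j$, for small $\eps$ and $j>j_0$ we find
\[M_{j+1}\le\max\big\{C_k,\ (1+\delta)^{-1/2}M_j+1\big\}.\]
By \eqref{sup}, $M_{j_0+1}$ is at most a power of $T$. Therefore $M_j\le C_k'$ for all $j\ge2j_0$.

Take $j$ with $\tau_j=sT$, and let $h:=a_j$. The last bound, \eqref{sup} and the decay of $f_\star$ show that the supremum in the proposition is at most a quantity that tends to $0$ with $\eps$. Together with \eqref{height}, this proves the proposition.\qed

\subsection{Proof of Theorem \ref{shape}}

Write $\psi:=f_\star(1,\cdot)$ and $F:=U(T,\cdot)^p$. Let $Z_t^y$ be the barycenter of $F(y+\cdot)$ over $Q_{T^4}$, so that $Z_t^0=Z_t$. Apply Proposition \ref{profile} with $s=1$ and $kp>d+1$. Since $\psi$ is even and $Z\in Q_{2T^2}$ with probability tending to one,
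\begin{equation}\label{bary}
\sup_{y\in Q_{2T^3}}|Z_t^y-(Z-y)|\to0\qquad\text{in probability.}
\end{equation}
In particular $Z_t-Z\to0$, and (3) and (4) follow from Proposition \ref{profile}.

To prove (1), let $Q:=Q_{T^3}$ and $g\in C_c(\R^d)$. We claim that
\begin{equation}\label{palm}
\langle F(0)g(Z_t)\rangle=\frac1{|Q|}\int_Q\left\langle F(0)\,\frac{\int_{Q+v}F(y)g(Z_t^y)\dd y}{\int_{Q+v}F(y)\dd y}\right\rangle\dd v.
\end{equation}
Indeed, by stationarity the integrand equals $\big\langle F(-v)\int_QF(y)g(Z_t^y)\dd y/\int_QF\big\rangle$. Integrating over $v$ cancels the denominator, and stationarity gives the left side.

Divide \eqref{palm} by $\langle F(0)\rangle$, so that both sides become expectations under $\mathbf P_{t,p}$. When $Z\in Q_{2T^2}$, all but a fraction $O(1/T)$ of the points $v\in Q$ satisfy $Q+v\supset Z+Q_{T^2}$. For these $v$, Proposition \ref{profile} and \eqref{bary} show that the ratio in \eqref{palm} converges in probability, uniformly in $v$, to
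\[\frac{\int\psi(y)^pg(-y)\dd y}{\int\psi(y)^p\dd y}.\]
The ratio is bounded and $\psi$ is even, so (1) follows.

For (2), write $\Xi=\Xi'+V^\mu$. The norm $\|\cdot\|_*$ controls the $L^1$ norm on every unit ball. So the contribution of $V^\mu$ converges to $\int V_\star\phi$, by Proposition \ref{near} and $Z_t-Z\to0$. The field $z\mapsto\int\Xi'(s,z+x)\phi(s,x)$ is $\beta^{-1/2}$ times a continuous field whose law does not depend on $t$. Since $Z_t$ is tight, its contribution tends to zero.\qed

\subsection{Proof of Theorem \ref{moments} (2)}

Let $R_i:=(U(T,x_i)/U(T,0))^p$. The ratio of moments in the statement is $\mathbf E\prod_iR_i^{p_i/p}$. By Theorem \ref{shape}, $(R_i)_i$ converges in distribution to $\big(\psi(x_i-Z_\infty)^p/\psi(Z_\infty)^p\big)_i$, where $Z_\infty$ has density proportional to $\psi^p$. Each limit has mean one, and $\mathbf ER_i=1$ by stationarity. Hence each $R_i$ is uniformly integrable. So is $\prod_iR_i^{p_i/p}\le\sum_iR_i$, and the expectations converge.\qed

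\section{Variational Problems}\label{s6}

\subsection{Outline of Proof of Theorem \ref{unique} and Proposition \ref{stable}}
Sections \ref{exist} and \ref{structure} show that maximizers exist and are symmetric. Section \ref{fkg} proves a correlation inequality. Section \ref{pairs} deduces from it that all maximizers have the same pair statistics, and Section \ref{end} concludes. By Lemma \ref{pot} (4), $\ms I$ is bounded along every maximizing sequence.

\subsection{Existence}\label{exist}

Rearrange a density, at each time, to be symmetric decreasing in one block $x^i$. This does not increase $\ms I$, by the P\'olya--Szeg\H o inequality for Steiner symmetrization \cite{BS}. It does not decrease $\|\cdot\|_K$, by the Riesz inequality \cite[Theorem 3.7]{LL}. Doing this for each block in turn, we obtain a maximizing sequence $(\rho_k)$ that is symmetric decreasing in every block. Along a subsequence, $\rho_k$ converges vaguely to some $\rho\in\ms P_\le$, and $\ms I(\rho)\le\liminf\ms I(\rho_k)$.

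For fixed $A$, the functions $V_A^{\rho_k}(s,\cdot)$ are nonincreasing in each $|x^i|$, uniformly Lipschitz, and bounded in $L^1$. They therefore vanish at infinity uniformly in $k$ and $s$. They are also equicontinuous in $s$, so $V_A^{\rho_k}\to V_A^\rho$ uniformly. Hence $\|\rho_k\|_{K,A}\to\|\rho\|_{K,A}$, and Lemma \ref{pot} (4) gives $\|\rho_k\|_K\to\|\rho\|_K$. Thus $\ms F(\rho)\ge\M>0$.

Write $\rho=f^2\dd s\dd x$. By Lemma \ref{pot} (5),
\begin{equation}\label{chain}
\begin{split}
\M\le\ms F(\rho)&=\int_0^1\Big(\big(V^\rho(s),f(s)^2\big)-\ms S(f(s))\Big)\dd s-\tfrac12\|\rho\|_K^2\\
&\le\int_0^1\|f(s)\|_2^2\,\lambda(V^\rho(s))\dd s-\tfrac12\|\rho\|_K^2\le\ms D(\rho)\le\M.
\end{split}
\end{equation}
Since $\lambda(V^\rho(s))>0$, this forces $\|f(s)\|_2=1$ for almost every $s$. So $\rho\in\ms P$ is a maximizer.

\subsection{Regularity and Symmetry}\label{structure}

Let $\rho=f^2\dd s\dd x$ be any maximizer. Equality in \eqref{chain} shows that $f(s)$ is a principal eigenfunction of $\kappa\Delta+V^\rho(s)$ for almost every $s$. By \eqref{form}, $\ms S(f(s))$ is then essentially bounded. Applying \eqref{form} to translates of $\gamma-\gamma_A$, we see that $V^\rho_A\to V^\rho$ uniformly. Hence $s\mapsto V^\rho(s)$ is continuous with values in $C_0(\R^d)$.

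The essential spectrum of $\kappa\Delta+V^\rho(s)$ is $(-\infty,0]$, while $\min_s\lambda(V^\rho(s))>0$. By standard theory \cite{Simon}, the principal eigenvalue is simple and continuous in $s$, and the spectral gap is uniform in $s$. The normalized positive eigenfunction is continuous, depends continuously on $s$ in $L^2\cap L^\infty$, and is bounded by $C\e^{-c|x|}$. We always take this version of $f$.

Fix a block and write $x=(x^i,x')$. Rearranging in $x^i$ cannot strictly increase $\ms F$. So for almost every $(s,x',r,y')$, equality holds in the Riesz inequality for $f(s,\cdot,x')^2$, $f(r,\cdot,y')^2$ and the strictly decreasing kernel $|x^i|^{-\om_i}$. By the strict rearrangement theorem \cite[Theorem 3.9]{LL}, these two functions are symmetric decreasing about a common point. A nonzero integrable function has at most one center, so this point does not depend on $(s,x')$. We conclude that, after one translation, $f$ depends only on $(s,|x^1|,\dots,|x^n|)$. We call such a maximizer \emph{centered}, and we fix one, $\rho_\star=f_\star^2\dd s\dd x$.

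\subsection{A Correlation Inequality}\label{fkg}

\begin{lemma}\label{FKG}
Let $\Pi_1,\Pi_2$ be $\sigma$-finite measures on $[0,T]^2\times(0,\infty)^n$, and put
\[Y_l:=\int G_a(W_r-W_{r'})\,\Pi_l(\mathrm dr,\mathrm dr',\mathrm da),\qquad Y:=Y_1+Y_2.\]
For every $\eps>0$,
\[\E_0\big[\e^{Y+\eps Y_1}\big]\,\E_0\big[\e^{Y+\eps Y_2}\big]\le\E_0\big[\e^{(1+\eps)Y}\big]\,\E_0\big[\e^Y\big].\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\Pi_1,\Pi_2$ are finite. We may further assume that they have finite support: replace them by multiples of the empirical measures of i.i.d.\ samples, and use the law of large numbers and bounded convergence.

So let $g_l:=G_{a^l}(W_{r_l}-W_{r_l'})$ for $1\le l\le L$, and let $\mathcal Z(c):=\E_0\exp(\sum_lc_lg_l)$ for $c\in(0,\infty)^L$. It suffices to prove that
\begin{equation}\label{super}
\mathcal Z(c)\mathcal Z(c')\le\mathcal Z(c\vee c')\mathcal Z(c\wedge c'),
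\end{equation}
where $\vee$ and $\wedge$ are taken coordinatewise. Expanding the exponential,
\[\mathcal Z(c)=\sum_{k\in\mathbb N_0^L}w_c(k),\qquad w_c(k):=\Psi(k)\prod_l\frac{c_l^{k_l}}{k_l!},\qquad\Psi(k):=\E_0\prod_lg_l^{k_l}.\]
Choose vectors $y_l\in\R^L$ whose Gram matrix is the covariance matrix of the increments $W_{r_l}-W_{r_l'}$ in one coordinate. A Gaussian integration gives
\[\Psi(k)=\prod_{i=1}^n\big(\det B_i(k)\big)^{-d_i/2},\qquad B_i(k):=I+2\sum_lk_la_i^l\,y_ly_l^\top.\]
For real $k_l\ge0$,
\[\partial_{k_l}\partial_{k_{l'}}\log\Psi=2\sum_id_i\,a_i^la_i^{l'}\big(y_l^\top B_i^{-1}y_{l'}\big)^2\ge0.\]
Hence $\Psi(k)\Psi(k')\le\Psi(k\vee k')\Psi(k\wedge k')$, and therefore
\[w_c(k)\,w_{c'}(k')\le w_{c\vee c'}(k\vee k')\,w_{c\wedge c'}(k\wedge k').\]
The four functions theorem \cite{AD} states that such a pointwise inequality between four nonnegative functions on a finite distributive lattice implies the same inequality between their sums. Applying it on $\{0,\dots,R\}^L$ and letting $R\to\infty$ gives \eqref{super}.
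\end{proof}

\subsection{Pair Statistics}\label{pairs}

For $\chi\in C([0,1]^2)$ and $\varphi\in C_c((0,\infty)^n)$, define the weakly continuous functional
\[\ms J_{\chi,\varphi}(\rho):=\frac12\iint\chi(s,r)\Big(\int\varphi(a)G_a(x-y)\,m(\mathrm da)\Big)\rho(\mathrm ds,\mathrm dx)\,\rho(\mathrm dr,\mathrm dy).\]

\begin{lemma}\label{same}
For every maximizing sequence $(\rho_k)$ and all $\chi,\varphi$, we have $\ms J_{\chi,\varphi}(\rho_k)\to\ms J_{\chi,\varphi}(\rho_\star)$.
\end{lemma}

\begin{proof}
By linearity, assume $0\le\chi,\varphi\le1$. Put $\ms J:=\frac12\|\cdot\|_K^2$ and $\ms J_1:=\ms J_{\chi,\varphi}$, and write $\ms J=\ms J_1+\ms J_2$. Since $|s-r|^{-\om_0}\ge1\ge\chi\varphi$, the kernel of $\ms J_2$ is also a positive mixture of the $G_a$, and it is lower semicontinuous. So Lemma \ref{FKG} applies to $Y_l=T\ms J_l(L_T)$.

Take logarithms, divide by $T$, and let $T\to\infty$. Use Lemma \ref{DV} on the left side and \eqref{free} on the right. For all $\rho,\rho'\in\ms P$ with finite $\ms I$, we obtain
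\begin{equation}\label{key}
\ms F(\rho)+\ms F(\rho')+\eps\big(\ms J_1(\rho)-\ms J_1(\rho')+\ms J(\rho')\big)\le\big((1+\eps)^\nu+1\big)\M.
\end{equation}

Let $(\rho_k)$ and $(\rho_k')$ be maximizing sequences. By the second equality in \eqref{free}, for $0<\eps<1$,
\[\ms F(\rho'_k)\pm\eps\ms J(\rho_k')\le(1\pm\eps)^\nu\M.\]
Letting $k\to\infty$ and then $\eps\to0$ shows that $\ms J(\rho'_k)\to\nu\M$. Now \eqref{key} gives
\[\limsup_{k\to\infty}\big(\ms J_1(\rho_k)-\ms J_1(\rho_k')\big)\le\Big(\frac{(1+\eps)^\nu-1}\eps-\nu\Big)\M.\]
The right side tends to $0$ with $\eps$. The roles of the two sequences can be exchanged, so we conclude by taking $\rho'_k=\rho_\star$.
\end{proof}

\subsection{Conclusion}\label{end}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $f$ be a centered maximizer, and apply Lemma \ref{same} to the constant sequence. Since $\chi$ and $\varphi$ are arbitrary, the continuous function
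\[(s,r,a)\mapsto\iint f(s,x)^2G_a(x-y)f(r,y)^2\dd x\dd y\]
is the same for $f$ and for $f_\star$. Take $r=s$. The function $f(s)^2*f(s)^2$ depends only on $(|x^1|^2,\dots,|x^n|^2)$, and its integrals against the $G_a$ are Laplace transforms in these variables. Hence
\[f(s)^2*f(s)^2=f_\star(s)^2*f_\star(s)^2.\]
The Fourier transforms of $f(s)^2$ and $f_\star(s)^2$ are real analytic, by exponential decay. They have the same square, and both equal $1$ at the origin. So $f=f_\star$.

Since $f_\star(1-s,x)$ is also a centered maximizer, it equals $f_\star(s,x)$. The other properties were proved in Section \ref{structure}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Fix $\eps>0$. Take $\chi=1$ and $\varphi\ge0$ supported close to $a=0$, normalized so that $\Phi:=\int\varphi(a)G_a\,m(\mathrm da)$ satisfies $\Phi(0)=1$. If the support is close enough to $0$, then $\iint\Phi(x-y)\dd\rho_\star\dd\rho_\star>1-\eps$. By Lemma \ref{same}, the same inequality holds for $\rho_k$ when $k$ is large.

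Since $0\le\Phi\le1$ and $\Phi$ vanishes at infinity, there is $R(\eps)$ such that some translate of $[0,1]\times Q_{R(\eps)}$ has $\rho_k$-mass at least $1-2\eps$. Two sets of mass greater than $1/2$ must intersect. So, after suitable translations, the sequence $(\rho_k)$ is tight.

Let $\rho\in\ms P$ be the weak limit of a subsequence. Along it, $\|\rho_k-\rho\|_{K,A}\to0$ for each $A$, and Lemma \ref{pot} (4) upgrades this to $\|\rho_k-\rho\|_K\to0$. By the lower semicontinuity of $\ms I$, the measure $\rho$ is a maximizer. By Theorem \ref{unique}, it is a translate of $\rho_\star$. Every subsequence has a further subsequence of this kind, which proves the proposition.
\end{proof}

\end{document}
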